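\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\widehat{\C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Circle}{\mathbb{S}^1}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\sm}{\setminus}
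\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\attr}{\mathrm{attr}}
\newcommand{\parab}{\mathrm{par}}

\title[A short construction of transcendental correspondences]{Transcendental correspondences: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach, Mukherjee and Pardo-Sim\'on showed that a transcendental entire map with a suitable attracting or parabolic basin can be combined with a genus zero Fuchsian group in a holomorphic correspondence of bi-degree $(\infty:\infty)$. We give a short proof of their theorem. One surgery serves both kinds of basin, and apart from David's integrability theorem only textbook results are used. The proof needs no control on the shapes or degrees of the other Fatou components, so it applies to a larger class of maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
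\tableofcontents

\section{Introduction}

Fatou proposed to study rational maps and Kleinian groups as two instances of iterated multivalued maps, or correspondences. Bullett and Penrose \cite{BP} found the first correspondences that contain a map and a group at once, and many algebraic examples have followed \cite{BH,MM,LLM,BLLM,MV}. For entire maps, one family was obtained by Bullett and Freiberger \cite{BF}. The general theorem is due to Drach, Mukherjee and Pardo-Sim\'on \cite{DMP}, who replace the dynamics on one invariant Fatou component by a Fuchsian group. In this paper we give a short, self-contained proof of their theorem.

\subsection{Correspondences and their branches}

Let $\C_*=\C\sm\{0\}$ and $\eta(z)=1/z$. If $\fh\colon\C\to\Cc$ is meromorphic and has no pole in $\C_*$, then
\begin{equation}\label{eq:corr}
(z,w)\in\fC\iff\frac{\fh(w)-\fh(\eta(z))}{w-\eta(z)}=0
\end{equation}
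defines a holomorphic curve $\fC\subset\C_*\times\C_*$; for $w=\eta(z)$ the quotient means $\fh'(w)$. This is the composition of $\eta$ with the deleted covering correspondence of $\fh$. Its \emph{forward branches} are the maps $z\mapsto w$ with graph in $\fC$, and its \emph{backward branches} are the maps $w\mapsto z$. A set is \emph{fully invariant} if, for every $(z,w)\in\fC$, it contains both of $z,w$ or neither. A \emph{conformal conjugacy} between maps of closed sets is a conjugating homeomorphism that is conformal on the interior.

\subsection{Statement of the main result}

Let $f$ be a transcendental entire map. Its postsingular set $P(f)$ is the closure of the forward orbits of its critical and asymptotic values. Let $U$ be an invariant Fatou component that is a bounded Jordan domain, and suppose that $d=\deg(f\colon U\to U)\ge2$. We call $(f,U,G)$ a \emph{compatible triple} in each of two cases:
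\begin{itemize}[leftmargin=16mm]
\item[(attr)] $U$ is an attracting basin, $\partial U\cap P(f)=\emptyset$, and $G\in\mathscr G_\attr(d)$;
\item[(par)] $U$ is a parabolic basin and $G\in\mathscr G_\parab(d)$.
\end{itemize}
The classes of Fuchsian groups $\mathscr G_\star(d)$ are those of \cite{DMP}. We recall them, together with an integer $p=p(G)\ge1$, in Section~\ref{ssec:groups}. Every marked map in the classes $\mathscr K_\star(d)$ of \cite{DMP} satisfies our conditions: its Fatou components are bounded Jordan domains by definition, and for $\star=\attr$ it is hyperbolic, so $P(f)$ misses the Julia set. Put
\[
\Omega=\bigcup_{k\ge0}f^{-k}(U),\qquad \cK=\C\sm\Omega .
\]

\begin{mainthm}
Let $(f,U,G)$ be a compatible triple. There is a meromorphic map $\fh\colon\C\to\Cc$, whose only pole is a simple pole at $0$, such that the correspondence \eqref{eq:corr} has bi-degree $(\infty:\infty)$ and the following properties.
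\begin{enumerate}[leftmargin=8mm]
\item There are a closed set $\cR_0\subset\C_*$ and an open set $\cE\subset\C_*$ such that $\cR=\cR_0\cup\eta(\cR_0)$ and $\cE$ are fully invariant, and $\C_*=\cR\sqcup\cE$. All forward branches preserve $\eta(\cR_0)$, and all backward branches preserve $\cR_0$.
\item The set $\cR_0$ is invariant under a forward branch that is conformally conjugate to $f\colon\cK\to\cK$. The same holds for $\eta(\cR_0)$ and a backward branch.
\item There are components $\cW_0,\dots,\cW_{p-1}$ of $\cE$, each a topological disk, with the following properties. The branches that preserve their union $\cW$ are conformal automorphisms of $\cW$, and generate a properly discontinuous group $\mathbf G$ with $\cW/\mathbf G\cong\D/G$. The stabilizer of each $\cW_j$ in $\mathbf G$ is conformally conjugate to the action of $G$ on $\D$. The forward branches of the iterates of $\fC$ that preserve $\cW_0$ are univalent and generate its stabilizer.
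\end{enumerate}
\end{mainthm}

\begin{rem}
This contains the Main Theorem of \cite{DMP} in the precise form given to it in \cite[Theorem~6.2]{DMP}. Two phrases in the introductory formulation of \cite{DMP} have to be read in that form. First, the forward invariance of $\cR_0$ refers to the branch in (2). Invariance under all forward branches would force the two halves $\cR_0$ and $\eta(\cR_0)$ to coincide, because $(z',\eta(z))\in\fC$ whenever $z\ne z'$ have the same image under that branch. Second, the branches that preserve $\cW_0$ and generate $G$ are in general branches of iterates, as in (3). When $p=1$, no iteration is needed.
\end{rem}

\subsection{Connections with earlier constructions}

We keep the outline of \cite{DMP}, which follows \cite{LLM,BLLM,MV}: insert a map associated with $G$ into $U$, straighten, and weld two copies of the resulting domain. Doubling along an involution already occurs in \cite{BH}, and David surgery in dynamics goes back to Ha\"issinsky \cite{Hai}. The simplifications are these.

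\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item In \cite{DMP}, the boundary compatibility is imported from the David extension theorem of \cite{LMMN} in one case, and from a conjugacy on pinched collars \cite{BLLM} in the other. We prove what is needed in both cases by one estimate on the real line.
\item The David condition is obtained in \cite{DMP} from uniform degree bounds and uniform quasidisk geometry for all Fatou components. We pull back only small disks near $\partial U$, on which all inverse branches are univalent. Koebe's theorem then suffices.
\item A truncation argument gives holomorphy across $\partial U$. It replaces both the pinched collars and the removability of quasicircles.
\item The reflection principle shows that the singular points of the welding are punctures. No local model at fixed or periodic vertices is needed.
\item We use copies of the disk on which $G$ acts as charts of the welded surface. The group is then read off from two identities, with no study of lifted tiles or fundamental domains.
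\end{enumerate}

Several ingredients are known. Theorem~\ref{thm:ext} is, in substance, a special case of \cite[Theorem~4.9]{LMMN}, which was generalized in \cite{LN}. Like the proof there, ours blows up intervals by the dynamics, and the passage from intervals to the dilatation is due to \cite{CCH,Zak08}. Summing area over inverse branches is used in \cite{PZ}. The argument in (c) adapts the Bers--Rickman gluing lemma (see \cite{BrF}), with an integrability estimate as in \cite{Zak04}. The automorphism $\tau$ of Section~\ref{sec:corr} comes from \cite{MM}. No lemma of \cite{DMP} is used.

\subsection{Organization of the paper}

Section~\ref{sec:data} introduces the circle maps attached to $f$ and $G$, and Section~\ref{sec:circle} extends their conjugacy to the disk. Section~\ref{sec:comb} carries out the surgery. We construct $\fh$ in Section~\ref{sec:weld} and prove the Main Theorem in Section~\ref{sec:corr}.

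\section{The maps and the groups}\label{sec:data}

Fix a compatible triple $(f,U,G)$. Constants, including those implicit in $\lesssim$ and $\asymp$, may depend on it.

\subsection{The marked basin}

Let $\phi\colon\ovl U\to\ovl\D$ be a Riemann map, extended to the boundary by Carath\'eodory's theorem. We normalize it so that the fixed point attracting $U$ goes to $0$ in case (attr) and to $1$ in case (par). Then $B=\phi\circ f\circ\phi^{-1}$ is a Blaschke product of degree $d$.

\begin{lemma}\label{lem:B}
The Julia set of $B$ is $\Circle$. In case {\rm(attr)}, $|B'|>1$ on $\Circle$. In case {\rm(par)}, $B(x)=x+ax^3+O(x^4)$ with $a>0$, in the angular coordinate $x$ centered at $1$.
\end{lemma}

\begin{proof}
On $\Circle$ we have $|B'(z)|=\sum(1-|c|^2)/|z-c|^2$, summed over the zeros $c$ of $B$. This settles case (attr), where one zero is $0$.

In case (par), all orbits off $\Circle$ converge to $1$. If the Fatou set met $\Circle$, a whole arc would converge to $1$. Then uncountably many points of $\partial U$ would converge under $f$ to the parabolic point. This is impossible, since by the Leau--Fatou flower theorem an orbit in the Julia set can converge to that point only by landing on it. Hence $B$ has exactly two Fatou components, and $1$ is parabolic with two petals. Finally, $a>0$ because $\Circle$ is not an attracting direction.
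\end{proof}

\subsection{Fuchsian groups and factor Bowen--Series maps}\label{ssec:groups}

The groups in $\mathscr G_\attr(d)$ uniformize punctured genus zero orbifolds with at most two cone points of order $2$ and at most one of higher order. Each comes with the following data; see \cite[\S2]{MM}, \cite[\S2.2]{MV} and \cite[\S3.2]{DMP}.

There are integers $n,p\ge1$ with $np=d+1$, and an ideal $np$-gon $\Pi\ni0$ invariant under $M(z)=e^{2\pi i/n}z$. It is a fundamental polygon for a subgroup of index $n$ in $G$. Let $\ell_0,\dots,\ell_{p-1}$ be consecutive sides of $\Pi$, and let $D_j$ be the open hyperbolic half-plane cut off from $\Pi$ by $\ell_j$. There are an involution $j\mapsto j^*$ of $\{0,\dots,p-1\}$, with $j+j^*$ constant modulo $p$, and side pairings $\gamma_j$ such that
\begin{equation}\label{eq:G}
\gamma_j(D_j)=\D\sm\ovl{D_{j^*}},\qquad
G=\langle M,\gamma_0,\dots,\gamma_{p-1}\mid M^n=\gamma_{j^*}\gamma_j=\id\rangle .
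\end{equation}
The presentation is the one given by Poincar\'e's polygon theorem. The class $\mathscr G_\parab(d)$ consists of the Hecke group, which is the case $p=1$.

Put $q(z)=z^n$. The map $q$ is injective on $\bigcup_j(D_j\cup\ell_j)$, and takes this set onto $\D\sm T$, where $T=q(\Int\Pi)$ is a Jordan domain. The \emph{factor Bowen--Series map} $F\colon\ovl\D\sm T\to\ovl\D$ is defined by
\begin{equation}\label{eq:F}
F\circ q=q\circ\gamma_j\quad\text{on }\ovl{D_j}.
\end{equation}
Since $j+j^*$ is constant modulo $p$, these formulas agree on the set $\cS=\partial T\cap\Circle$ of the $p$ \emph{vertices}. By \eqref{eq:G}, $F$ is an involution on $\partial T$ that preserves $\cS$, and it maps each arc of $\Circle\sm\cS$ over $d$ consecutive arcs. So $F|_{\Circle}$ is an orientation-preserving covering of degree $d$.

\begin{lemma}\label{lem:conj}
There is an orientation-preserving homeomorphism $\psi$ of $\Circle$ with $\psi\circ B=F\circ\psi$. In case {\rm(par)} we can require that $\psi(1)$ be the vertex.
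\end{lemma}

\begin{proof}
If $A\colon\R\to\R$ is a lift of a degree $d$ covering, then $\lim d^{-k}A^k$ is a monotone semiconjugacy to $x\mapsto dx$. It is a conjugacy if every arc is mapped onto the circle by some iterate. This holds for $B$, whose Julia set is $\Circle$. For $F$, note that $\gamma_j$ moves each $G$-translate of $\Pi$ lying in $\ovl{D_j}$ one step closer to $\Pi$ in the tiling. So the $q$-images of the vertices of these translates, which are dense, eventually land in $\cS$. An arc containing two of them eventually covers an arc of $\Circle\sm\cS$, and then the circle. For the last claim, the rotations commuting with $z^d$ permute its fixed points on $\Circle$ transitively.
\end{proof}

\section{Compatibility of the boundary maps}\label{sec:circle}

Define
\[
\begin{array}{lll}
\omega(t)=1/\log(1/t),\quad & \Lambda(t)=\log(e+1/t)\quad & \text{in case (attr)},\\[2pt]
\omega(t)=t^2, & \Lambda(t)=1 & \text{in case (par)}.
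\end{array}
\]
We write $K_u$ for the pointwise dilatation of a map $u$.

\begin{thm}\label{thm:ext}
The conjugacy $\psi$ extends to a homeomorphism of $\ovl\D$ that is locally quasiconformal in $\D$, with $K_\psi(w)\lesssim\Lambda(1-|w|)$.
\end{thm}

We lift $B$, $F$ and $\psi$ by $x\mapsto e^{2\pi ix}$ to increasing homeomorphisms of $\R$ with $\psi\circ B=F\circ\psi$, and keep their names. Both $B$ and $F$ are bi-Lipschitz. Let $S_F\subset\R$ be the preimage of $\cS$, and let $S_B=\psi^{-1}(S_F)$.

\subsection{Distortion away from the vertices}

\begin{lemma}\label{lem:dist}
For $A\in\{B,F\}$, $k\ge0$ and $x\notin S_A$, we have
\[
\big|\big(\log (A^{-k})'\big)'(x)\big|\lesssim1/\dist(x,S_A).
\]
\end{lemma}

\begin{proof}
Let $A=B$, and consider the forward orbits of $\infty$ and of the critical points of the Blaschke product. In case (attr) they stay away from $\Circle$. In case (par) they converge to $1$ along the attracting directions, which are normal to $\Circle$ by Lemma~\ref{lem:B}. In both cases they miss the disk of radius $c\dist(x,S_B)$ about $e^{2\pi ix}$, for a fixed $c>0$. All inverse branches of the iterates are univalent and finite on this disk, and Koebe's theorem gives the bound.

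Let $A=F$ and $k\ge1$. By \eqref{eq:G}, \eqref{eq:F} and induction, an inverse branch of $F^k$ on an arc of $\Circle\sm\cS$ is induced through $q$ by an element $\gamma\in G$ that maps some $D_j$ into some $D_i$. Since $0\notin D_i$, the point $b=\gamma^{-1}(0)$ is not in $D_j$. On the circle, $|\gamma'(z)|=(1-|b|^2)/|z-b|^2$, so the derivative of $\log|\gamma'|$ along the circle is at most $2/|z-b|$. For $z\in\partial D_j\cap\Circle$, the distance $|z-b|$ is at least a fixed multiple of the distance from $z$ to the ends of $\ell_j$. As $q$ is linear in the angular coordinate, the bound follows.
\end{proof}

\subsection{The conjugacy near the vertices}

\begin{lemma}\label{lem:local}
Let $s\in S_B$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=8mm]
\item There are $c_\pm>0$ with $|\psi(s\pm t)-\psi(s)|\sim c_\pm\,\omega(t)$ as $t\downarrow0$.
\item Let $\eps>0$. If $t>0$ and $J\subset L\subset[s-2t,s+2t]$ are intervals with $|J|\ge\eps t$, then $|\psi(L)|\le C_\eps\Lambda(t)|\psi(J)|$.
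\end{enumerate}
\end{lemma}

\begin{proof}
We work on the circle, where $B^2$ fixes $s$ and $F^2$ fixes $\psi(s)$. On each side of $\psi(s)$, the map $F^2$ is repelling, being conjugate to $z^{d^2}$. It is induced there by an element of $G$ that fixes a cusp and is therefore parabolic. Hence, in a smooth coordinate $y\ge0$ on that side,
\begin{equation}\label{eq:par}
F^{-2k}(y)=y/(1+ky).
\end{equation}

(a) Fix a small one-sided neighborhood of $s$, and count the iterates of $B^2$ needed to take $s\pm t$ out of it. The count is asymptotic to a constant times $1/\omega(t)$. In case (attr) this follows by linearization, and in case (par) from $B(x)^{-2}=x^{-2}-2a+O(x)$. By \eqref{eq:par}, the same count for $F^2$ and $y=\psi(s\pm t)$ is asymptotic to $1/y$. The two counts are equal.

(b) For $t$ bounded below, this follows from the continuity and periodicity of $\psi$. So let $t$ be small, and let constants depend on $\eps$. By (a), $|\psi(L)|\lesssim\omega(t)$. Replacing $J$ by one of its halves, we may assume that it lies on one side of $s$, say $J=[s+t_1,s+t_2]$.

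In case (par), (a) gives $|\psi(J)|=c_+(t_2^2-t_1^2)+o(t^2)\gtrsim t^2$, as required. In case (attr), take the largest $k$ for which $B^{2k}$ keeps $[s,s+2t]$ inside the fixed neighborhood. Then $k\asymp\log(1/t)$, and linearization gives $|B^{2k}(J)|\gtrsim1$. Thus $|\psi(B^{2k}(J))|\gtrsim1$. The map \eqref{eq:par} has derivative $(1+ky)^{-2}\gtrsim k^{-2}$, so $|\psi(J)|\gtrsim k^{-2}\asymp\omega(t)/\Lambda(t)$.
\end{proof}

\subsection{Extension to the disk}

\begin{prop}\label{prop:doubling}
If $J\subset L$ are intervals with $|J|=|L|/4$, then $|\psi(L)|\lesssim\Lambda(|L|)\,|\psi(J)|$.
\end{prop}

\begin{proof}
The lengths of the intervals $B^k(L)$ tend to infinity. Let $k\ge0$ be the first time at which $L^*=B^k(L)$ satisfies $|L^*|>\dist(L^*,S_B)$, and put $J^*=B^k(J)$. We claim that
\begin{equation}\label{eq:blow}
|J^*|\asymp|L^*|,\qquad \frac{|\psi(L)|}{|\psi(J)|}\asymp\frac{|\psi(L^*)|}{|\psi(J^*)|}.
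\end{equation}
This is trivial for $k=0$. Otherwise $I=B^{k-1}(L)$ satisfies $|I|\le\delta:=\dist(I,S_B)$. We also have $|\psi(I)|\lesssim\dist(\psi(I),S_F)$. This is clear for $\delta$ bounded below, and for small $\delta$ Lemma~\ref{lem:local}(a) gives
\[
|\psi(I)|\lesssim\omega(2\delta)\lesssim\omega(\delta)\lesssim\dist(\psi(I),S_F).
\]
By Lemma~\ref{lem:dist}, $B^{-(k-1)}$ has bounded distortion on $I$, and $F^{-(k-1)}$ has bounded distortion on $\psi(I)$. One more step of the bi-Lipschitz maps $B$ and $F$ gives \eqref{eq:blow}.

Put $t=|L^*|$. Then $L^*\subset[s-2t,s+2t]$ for some $s\in S_B$, so Lemma~\ref{lem:local}(b) bounds the ratios in \eqref{eq:blow} by a constant times $\Lambda(t)$. Finally $\Lambda(t)\le\Lambda(|L|)$, because $B$ expands lengths in case (attr).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We use the Beurling--Ahlfors extension \cite{BA},
\[
\psi(x+iy)=\frac{\alpha_++\alpha_-}2+i\,\frac{\alpha_+-\alpha_-}2,\qquad \alpha_\pm=\int_0^1\psi(x\pm ty)\,dt .
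\]
For any increasing homeomorphism of $\R$, this is a homeomorphism of the closed upper half-plane and a $C^1$ diffeomorphism of the open one. Put $a_\pm=|\psi(x\pm y)-\psi(x)|$ and $b_\pm=|\psi(x\pm y)-\alpha_\pm|\le a_\pm$. Then $y\,\partial_x\alpha_\pm=a_\pm$ and $y\,\partial_y\alpha_\pm=\pm b_\pm$, so
\[
K_\psi(x+iy)\le\frac{a_+^2+a_-^2+b_+^2+b_-^2}{a_+b_-+a_-b_+}\le\frac{2(a_++a_-)}{\min(b_+,b_-)}.
\]
Here $a_++a_-=|\psi(L)|$ for $L=[x-y,x+y]$, and $b_\pm\ge\frac12|\psi(J_\pm)|$ for the two outer quarters $J_\pm$ of $L$. Proposition~\ref{prop:doubling} gives $K_\psi(x+iy)\lesssim\Lambda(2y)$. The extension commutes with $z\mapsto z+1$, so it descends to the punctured disk. The dilatation is bounded near the puncture, which is therefore removable.
\end{proof}

\section{Combining the map with the group}\label{sec:comb}

We use the following theorem of David \cite{Dav}; see also \cite[Theorems~20.6.2 and~20.4.19]{AIM}. Here $\sigma$ is spherical area, and $K_\mu=(1+|\mu|)/(1-|\mu|)$.

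\begin{thm}[David]\label{thm:david}
Let $\mu\colon\Cc\to\D$ be measurable, with $\sigma\{K_\mu>t\}\le Ce^{-ct}$ for some $C,c>0$ and all $t>0$. Then $\Psi_{\bar z}=\mu\Psi_z$ is solved by an orientation-preserving homeomorphism $\Psi$ of $\Cc$ of class $W^{1,1}$. If an orientation-preserving embedding $u\in W^{1,1}_{\rm loc}$ of an open set solves the same equation there, then $u\circ\Psi^{-1}$ is conformal.
\end{thm}

Put $\chi=\psi\circ\phi\colon\ovl U\to\ovl\D$, so that $\chi\circ f=F\circ\chi$ on $\partial U$. The main result of this section is the following.

\begin{thm}\label{thm:comb}
There is a homeomorphism $\Psi$ of $\Cc$, fixing $\infty$ and conformal on $\Int\cK$, such that $\fX=\Psi\circ\chi^{-1}$ is conformal on $\D$ and the following holds. With $\tU=\Psi(U)$ and $\tT=\fX(T)$, the map
\[
g=\begin{cases}\fX\circ F\circ\fX^{-1}&\text{on }\Psi(\ovl U)\sm\tT,\\ \Psi\circ f\circ\Psi^{-1}&\text{on }\C\sm\tU\end{cases}
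\]
is continuous on $\C\sm\tT$ and holomorphic on its interior.
\end{thm}

For $z\in\Omega$, let $m(z)\ge0$ be the first time at which the orbit of $z$ enters $U$. The components of $\Omega$ are Fatou components, and $m$ is constant on each. Let $\mu$ be the Beltrami coefficient of $z\mapsto\chi(f^{m(z)}(z))$ on $\Omega$, and let $\mu=0$ elsewhere. Then
\begin{equation}\label{eq:inv}
f^*\mu=\mu\quad\text{almost everywhere on }\C\sm U.
\end{equation}

\subsection{The area estimate}

\begin{lemma}\label{lem:area}
The coefficient $\mu$ satisfies the hypothesis of Theorem~\ref{thm:david}.
\end{lemma}

\begin{proof}
In case (par), $K_\mu$ is bounded. In case (attr), translate the attracting fixed point to $0$. It lies in $P(f)$, since $U$ contains a critical point. Choose $r<1$ so that the collar $N=\phi^{-1}\{r<|w|<1\}$ has distance $\delta>0$ from $P(f)$. Set
\[
\pi_k(z)=f^{m(z)+k}(z),\qquad\Omega_k=\{z\in\Omega:\pi_k(z)\in N\}.
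\]
By the Schwarz lemma, $\Omega_{k+1}\subset\Omega_k$, and $N'=N\sm f^{-1}(N)$ has positive area. Note that $\Omega_k\sm\Omega_{k+1}=\pi_k^{-1}(N')$.

If $z\in\Omega\sm\Omega_k$, then $w=\phi(\pi_0(z))$ satisfies $1-r\le1-|B^k(w)|\le\lambda^k(1-|w|)$, where $\lambda=\max_{\ovl\D}|B'|$. By Theorem~\ref{thm:ext}, $K_\mu\lesssim k+1$ outside $\Omega_k$. It therefore suffices to show that $\sigma(\Omega_k)$ decays exponentially.

We use the measure $\nu=|z|^{-4}\,dx\,dy$. It satisfies $\sigma\lesssim\nu$, and it is finite on $\Omega_0$, which omits a neighborhood of $0$. The map $\pi_k\colon\Omega_k\to N$ is a covering, and it pushes $\nu$ forward to the measure with density
\[
\rho_k(w)=\sum_\theta|(1/\theta)'(w)|^2,
\]
summed over the local inverses $\theta$ of $\pi_k$ at $w$. Each $\theta$ is an inverse branch of an iterate of $f$. It extends univalently to the disk of radius $\delta$ about $w$, and omits the fixed point $0$ there. By Koebe's theorem applied to $1/\theta$, each term of $\rho_k$ changes by a bounded factor along any path in $N$ of diameter less than $\delta/2$. Since $\phi^{-1}$ is uniformly continuous, any two points of $N$ are joined by a bounded number of such paths. Hence $\sup_N\rho_k\lesssim\inf_N\rho_k$, uniformly in $k$, and for a fixed $c>0$,
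\[
\nu(\Omega_k\sm\Omega_{k+1})=\int_{N'}\rho_k\ge c\int_N\rho_k=c\,\nu(\Omega_k).
\]
Thus $\nu(\Omega_k)\le(1-c)^k\nu(\Omega_0)$.
\end{proof}

\subsection{Straightening}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Let $\Psi$ be given by Theorem~\ref{thm:david}, normalized to fix $\infty$. Comparing it with the identity on $\Int\cK$ and with $\chi$ on $U$ shows that $\Psi|_{\Int\cK}$ and $\fX|_\D$ are conformal. The two formulas for $g$ agree on $\Psi(\partial U)$, so $g$ is continuous. It is holomorphic at the interior points of its domain that lie in $\tU$.

It remains to treat $\Psi(z_0)$ for $z_0\notin U$. Isolated points are removable, so we may assume that $f'(z_0)\neq0$ and $z_0\notin\chi^{-1}(\cS)$. On a small disk $\Delta$ about $z_0$, put $u=g\circ\Psi$ and $v=\Psi\circ f$. By Theorem~\ref{thm:david}, it is enough to show that $u$ is an orientation-preserving $W^{1,1}_{\rm loc}$ embedding with coefficient $\mu$. The map $v$ is such an embedding with coefficient $f^*\mu$, and $u=v$ off $U$. In view of \eqref{eq:inv}, only the case $z_0\in\partial U$ needs an argument.

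On $\Delta\cap\ovl U$, the map $u=\fX\circ F\circ\chi$ is injective, with values in $\Psi(\ovl U)$. On $\Delta\sm\ovl U$, the injective map $u=v$ omits $\Psi(\ovl U)$ if $\Delta$ is small. Indeed, $f$ is injective near $z_0$, and $f\colon\ovl U\to\ovl U$ is an open map, being conjugate to $B$. So $u$ is an orientation-preserving embedding.

On $\Delta\cap U$, the map $u$ is locally quasiconformal with coefficient $\mu$, and the Cauchy--Schwarz inequality gives
\[
\Big(\int_{\Delta\cap U}|Du|\Big)^2\le\operatorname{area}(u(\Delta))\int_{\Delta\cap U}K_\mu<\infty .
\]
Let $\xi$ be the real or imaginary part of $u-v$. It is continuous, vanishes off $U$, and has integrable gradient in $\Delta\cap U$. Its truncations $\operatorname{sgn}(\xi)\max(|\xi|-\eps,0)$ vanish near $\Delta\sm U$. They therefore lie in $W^{1,1}(\Delta)$, with gradients $\mathbf 1_{\{|\xi|>\eps\}}\nabla\xi$. Letting $\eps\to0$, we find that $u\in W^{1,1}(\Delta)$, and that $Du=Dv$ almost everywhere off $U$. By \eqref{eq:inv}, $u$ has coefficient $\mu$ on all of $\Delta$.
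\end{proof}

\section{Analytic description of the combination}\label{sec:weld}

Let $X=\Cc\sm\tT$. This is a closed Jordan domain, and $g$ restricts to an involution of $\partial X$.

\begin{thm}\label{thm:weld}
There is a meromorphic map $\fh\colon\C\to\Cc$, whose only pole is a simple pole at $0$, with the following properties.
\begin{enumerate}[label=\rm(\alph*),leftmargin=8mm]
\item There are embeddings $\iota_0,\iota_\infty\colon X\to\Cc$, conformal on $\Int X$, whose images cover $\Cc$ and meet exactly along their common boundary, such that
\begin{equation}\label{eq:sheets}
\eta\circ\iota_0=\iota_\infty,\qquad\fh\circ\iota_0=\id,\qquad\fh\circ\iota_\infty=g\quad\text{on }X\sm\{\infty\}.
\end{equation}
\item The set $\cW=\iota_0(\tU\sm\tT)\cup\iota_\infty(\tU\sm\tT)$ is the disjoint union of the images $\cW_j$ of conformal maps $\Phi_0,\dots,\Phi_{p-1}\colon\D\to\C_*$, and
\begin{equation}\label{eq:charts}
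\fh\circ\Phi_j=\fX\circ q,\qquad\eta\circ\Phi_j=\Phi_{j^*}\circ\gamma_j .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Glue two copies $\iota_0(X)$ and $\iota_\infty(X)$ of $X$ by the rule $\iota_\infty=\iota_0\circ g$ on $\partial X$. The result is a topological sphere $\Sigma$. Since $g|_{\partial X}$ is an involution, exchanging the copies defines an involution of $\Sigma$, which we call $\eta$. The formulas \eqref{eq:sheets} define a continuous map $\fh\colon\Sigma\sm\{\iota_\infty(\infty)\}\to\Cc$, with $\fh(\iota_0(\infty))=\infty$. Define $\Phi_j\colon\D\to\Sigma$ by
\[
\Phi_j=\begin{cases}\iota_0\circ\fX\circ q&\text{on }D_j\cup\ell_j,\\ \iota_\infty\circ\fX\circ q\circ\gamma_j&\text{on }\D\sm D_j.\end{cases}
\]
Recall that $\gamma_j$ maps $\D\sm D_j$ onto $D_{j^*}\cup\ell_{j^*}$. On the latter set, \eqref{eq:F} gives $g\circ\fX\circ q=\fX\circ q\circ\gamma_j^{-1}$. This shows that the two formulas agree on $\ell_j$, and it gives the first identity in \eqref{eq:charts}. The second identity follows from the definition and $\gamma_{j^*}=\gamma_j^{-1}$. The maps $\Phi_j$ are continuous and injective, hence open, and their images partition $\cW$.

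Take the inverses of $\iota_0|_{\Int X}$, $\iota_\infty|_{\Int X}$ and the $\Phi_j$ as charts. The transition maps are restrictions of $\fX\circ q$ and $\fX\circ q\circ\gamma_j$, so they are conformal. This defines a complex structure on $\Sigma$ minus the $p$ points of $\iota_0(\fX(\cS))$. By \eqref{eq:sheets} and \eqref{eq:charts}, $\eta$ is holomorphic and $\fh$ is meromorphic for this structure.

Let $z_0$ be one of the $p$ missing points. A punctured neighborhood of $z_0$ is conformally an annulus $\{r<|\zeta|<R\}$, where $|\zeta|\to r$ at $z_0$. The holomorphic function $\fh-\fh(z_0)$ tends to $0$ as $|\zeta|\to r$. If $r>0$, it would vanish identically by the reflection principle. But $\fh$ is injective on $\iota_0(X)$. So $r=0$, and $\zeta$ extends to a chart at $z_0$, in which $\fh$ and $\eta$ are holomorphic by continuity.

By the uniformization theorem, we may identify $\Sigma$ with $\Cc$ so that $\iota_0(\infty)=0$ and $\iota_\infty(\infty)=\infty$. The automorphism $\eta$ exchanges $0$ and $\infty$, so it becomes $1/z$ after a rescaling. Since $g$ takes only finite values, the only pole of $\fh$ is $0$. It is simple because $\fh\circ\iota_0=\id$.
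\end{proof}

\section{The dynamics of the correspondence}\label{sec:corr}

Let $\fh$ be given by Theorem~\ref{thm:weld}, and $\fC$ by \eqref{eq:corr}. By Picard's theorem, $f$ takes some value infinitely often outside the bounded set $U$, and so $\fh$ takes some value infinitely often. Thus $\fh$ is transcendental, and Picard's theorem shows that $\fC$ has bi-degree $(\infty:\infty)$.

We record two properties of $\fC$:
\begin{gather}
(z,w)\in\fC\iff(\eta(w),\eta(z))\in\fC,\label{eq:sym}\\
(\iota_\infty(x),w)\in\fC\ \Longrightarrow\ w=\iota_\infty(y)\text{ for some $y$ with }g(y)=x.\label{eq:back}
\end{gather}
The first is immediate. In the second we have $\fh(w)=x$, so it suffices to exclude $w\in\iota_0(\Int X)$. In that case $w=\iota_0(x)=\eta(\iota_\infty(x))$ and $\fh'(w)\ne0$, contrary to \eqref{eq:corr}.

\subsection{The invariant sets and the entire map}

\begin{proof}[Proof of parts {\rm(1)} and {\rm(2)} of the Main Theorem]
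Put
\[
\cR=\fh^{-1}(\Psi(\cK)),\qquad\cE=\fh^{-1}(\Psi(\Omega)),\qquad\cR_0=\iota_0(\Psi(\cK)).
\]
Then $\cE$ is open, $\cR_0$ is closed in $\C_*$, and $\C_*=\cR\sqcup\cE$. A point of $\C\sm\tT$ lies in $\Psi(\cK)$ if and only if its image under $g$ does. So \eqref{eq:sheets} gives $\cR=\cR_0\cup\eta(\cR_0)$. The sets $\cR$ and $\cE$ are thus $\eta$-invariant unions of fibers of $\fh$, and hence fully invariant. By \eqref{eq:back}, all forward branches preserve $\eta(\cR_0)$. By \eqref{eq:sym}, all backward branches preserve $\cR_0$.

The map $\beta=\iota_0\circ g\circ\iota_0^{-1}\colon\cR_0\to\cR_0$ is conformally conjugate to $f|_\cK$ by $\iota_0\circ\Psi$. We have $\fh(\beta(z))=\fh(\eta(z))$, and $\beta(z)\ne\eta(z)$ except at the $p$ points of $\iota_0(\fX(\cS))$. These points are not isolated in $\cR_0$, and $\fC$ is closed. So $\beta$ is a forward branch on all of $\cR_0$. By \eqref{eq:sym}, $\eta\circ\beta\circ\eta$ is the required backward branch.
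\end{proof}

\subsection{The group}

\begin{proof}[Proof of part {\rm(3)} of the Main Theorem]
By \eqref{eq:charts}, $\fh$ maps the disk $\cW_j$ properly onto $\tU$, which is a component of $\Psi(\Omega)$. So $\cW_j$ is a component of $\cE$. Define an automorphism $\tau$ of $\cW$, of order $np=d+1$, by
\[
\tau\circ\Phi_j=\Phi_{j+1}\quad(0\le j<p-1),\qquad\tau\circ\Phi_{p-1}=\Phi_0\circ M.
\]
In every chart $\Phi_j$, the map $\fh$ is $\fX(z^n)$. Hence $\fC\cap(\cW\times\cW)$ is the union of the graphs of the automorphisms $\tau\eta,\dots,\tau^d\eta$. Since $\tau=(\tau^2\eta)(\tau\eta)^{-1}$, they generate $\mathbf G=\langle\tau,\eta\rangle$.

This group permutes the disks $\cW_j$ transitively. By Schreier's lemma, with the transversal $\id,\tau,\dots,\tau^{p-1}$, the stabilizer $\mathbf G_0$ of $\cW_0$ is generated by $\tau^p$ and the elements $\tau^{-j^*}\eta\tau^j$. By \eqref{eq:charts},
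\[
\tau^p\circ\Phi_0=\Phi_0\circ M,\qquad(\tau^{-j^*}\eta\tau^j)\circ\Phi_0=\Phi_0\circ\gamma_j .
\]
These generators satisfy the relations \eqref{eq:G} on all of $\cW$. So $\mathbf G_0$ acts faithfully on $\cW_0$, and $\Phi_0$ conjugates $G$ to this action. The stabilizer of $\cW_j$ is conjugate to $\mathbf G_0$ by $\tau^j$. It follows that $\mathbf G$ is properly discontinuous and that $\cW/\mathbf G\cong\D/G$.

It remains to consider the iterates of $\fC$. When a forward orbit leaves $\cW$, it moves to a point $\iota_\infty(x)$ with $x\notin\tU$. By \eqref{eq:back}, all its later points have this form, so it never returns. The forward branches of iterates that preserve $\cW_0$ are therefore the products of $\tau\eta,\dots,\tau^d\eta$ that lie in $\mathbf G_0$. In particular, they are univalent.

To see that they generate $\mathbf G_0$, recall that a semigroup of permutations of a finite set is a group. So there are such products $a_j\colon\cW_0\to\cW_j$ and $b_j\colon\cW_j\to\cW_0$, where we take $a_0=b_0=\id$. By Schreier's lemma, $\mathbf G_0$ is generated by the elements
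\[
a_i^{-1}\kappa\,a_j=(b_ia_i)^{-1}(b_i\kappa\,a_j),\qquad\kappa\in\{\tau\eta,\dots,\tau^d\eta\},\quad\kappa(\cW_j)=\cW_i .
\]
Each of the two bracketed factors is the identity or a product of the required kind.
\end{proof}

\end{document}
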